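\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\title[A short proof of the continuity of Lyapunov exponents]
{A short proof of the continuity of Lyapunov exponents for
polynomial automorphisms of $\mathbb{C}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37F80, Secondary: 37F46, 32H50}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\cd}{\mathbb{C}^2}
\newcommand{\hd}{\mathcal{H}_d}
\newcommand{\hdb}{\overline{\mathcal{H}}_d}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\DeclareMathOperator{\jac}{Jac}
\DeclareMathOperator{\supp}{Supp}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\begin{document}

\begin{abstract}
Dujardin proved that the Lyapunov exponents of the maximal entropy
measure vary continuously in families of polynomial automorphisms of
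$\cd$ of constant dynamical degree. We deduce this from an integration
by parts and an inequality on $2\times2$ matrices. The same estimate
handles degenerations to one dimensional maps, and gives H\"older
continuity for families in normal form.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The results}
Let $f$ be a polynomial automorphism of $\cd$ whose dynamical degree
$d=\lim(\deg f^n)^{1/n}$ is larger than 1. It has a unique measure
$\mu$ of maximal entropy \cite{bs3,bls}. This measure is ergodic, and
its Lyapunov exponents $\chi^-(f)<0<\chi^+(f)$ are related to the
constant Jacobian of $f$ by
\begin{equation}\label{eq:sum}
\chi^+(f)+\chi^-(f)=\log\abs{\jac f}.
\end{equation}
Our purpose is to give a short proof of the following result.

\begin{thm}[Dujardin \cite{du}]\label{thm:main}
In any holomorphic family $(f_\lambda)_{\lambda\in\Lambda}$ of
polynomial automorphisms of $\cd$ of constant dynamical degree $d>1$,
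the functions $\lambda\mapsto\chi^\pm(f_\lambda)$ are continuous.
\end{thm}

Our estimates remain uniform when the Jacobian tends to zero. Consider
the space of polynomial mappings of $\cd$ of the form
\begin{equation}\label{eq:form}
f(z,w)=(cz^d,0)+\text{terms of degree}<d,\qquad c\neq0.
\end{equation}
Let $\hd$ be the set of automorphisms in this space, and $\hdb$ its
closure there. A map $f\in\hdb\setminus\hd$ sends $\cd$ onto a curve, on
which it acts as a polynomial $p$ of degree $d$ (see
\S\ref{subs:degenerate}). We then let $\chi^+(f)$ be the exponent
$\chi(p)$ of the maximal entropy measure of $p$.

\begin{thm}\label{thm:degen}
The function $\chi^+$ is continuous on $\hdb$.
\end{thm}

This contains the second theorem of \cite{du}, which concerns
continuity at the maps $(p(z),0)$.

\subsection{Earlier work}
In one variable, continuity of the exponent can be derived either from
its expression as an integral, following Ma\~n\'e \cite{mane}, or, for
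polynomials, from the Manning--Przytycki formula in terms of escaping
critical points.

In two variables, Bedford and Smillie \cite{bs3} obtained upper
semicontinuity of $\chi^+$ from the fact that the integrals
$$\ell_n(f)=\int\log\norm{Df^n}\,d\mu$$
are continuous in $f$ and subadditive in $n$, with
$\ell_n/n\to\chi^+$. The difficulty lies in lower semicontinuity.
Dujardin's proof takes the route of critical points. It combines the
formula of \cite{bs5} for $\chi^+$, the theory of unstable connectivity
\cite{bs6}, a decomposition of the unstable current into families of
disks of finite degree \cite{connex}, and a compactness theorem for such
families. We know of no other proof. Continuity theorems based on
entropy are available for real surfaces \cite{bcs} and in higher
dimension \cite{blt}, but the entropy gap assumed in \cite{blt} fails
here because $\chi^+\geq\log d$.

\subsection{Methods}
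We work with the integrals $\ell_n$ alone, and show that their second
differences are exponentially small, locally uniformly in $f$. Hence
$\chi^+$ is a locally uniform limit of the continuous functions
$\ell_{n+1}-\ell_n$.

The reason is a cancellation. The second difference is the integral of a
function of size $\abs{\jac f}^n/\norm{Df^n}^2$. Up to a small error,
$\mu$ can be replaced by a measure whose density along the unstable
current has size $d^{-n}\norm{Df^n}^2$. In the product the unknown
derivative disappears, and we are left with $(\abs{\jac f}/d)^n$. The
argument involves no critical points, laminar structure or Pesin theory.

Two of the ingredients are borrowed. Lemma \ref{lem:matrix} is the three
matrix case of the avalanche principle of Goldstein and Schlag
\cite{gs}. The idea of deducing regularity of an exponent from the fast
convergence of combinations of finite time exponents also comes from
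their work, on quasi-periodic cocycles. The integration by parts in
Lemma \ref{lem:parts} is a classical device in holomorphic dynamics (see
\cite{bs3,sib}). Both lemmas are proved below.

\subsection{Outline}
Section \ref{sec:main} contains the entire proof of Theorem
\ref{thm:main}, the key step being Proposition \ref{prop:key}. The rest
of the paper draws two further consequences from this proposition:
Theorem \ref{thm:degen} in Section \ref{sec:extended}, and H\"older
continuity in the Appendix.


\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Basics}\label{subs:basics}
Vectors and matrices carry the Euclidean norm, so that
$\norm{A}^2=\sum\abs{A_{ij}}^2$. We normalize $dd^c$ by
$dd^c\log\abs{z}=\delta_0$ and put $\beta=dd^c\norm{x}^2$.

Convergence of polynomial maps means convergence of the coefficients,
with bounded degrees. If automorphisms $\varphi_k$ converge to a map
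$\varphi$ with nonzero Jacobian, then $\varphi$ is an automorphism and
$\varphi_k^{-1}\to\varphi^{-1}$. Indeed
$\deg\varphi_k^{-1}=\deg\varphi_k$, and the $\varphi_k^{-1}$ converge
near $\varphi(0)$ by the inverse function theorem.

If $f\in\hd$, then $f^{-1}$ belongs to $\hd$ once the two coordinates
are exchanged. We use the following standard properties of the Green
functions $G^\pm=\lim d^{-n}\log^+\norm{f^{\pm n}}$, for which see
\cite{bs1,bs3,bls,sib}.
\begin{itemize}
\item[(G1)] $G^\pm$ is continuous in $(f,x)\in\hd\times\cd$. It is
plurisubharmonic (psh) in $x$, pluriharmonic where it is positive, and
$G^\pm\circ f^{\pm1}=d\cdot G^\pm$.
\item[(G2)] $\max(G^+,G^-)=\log^+\norm{x}+O(1)$, locally uniformly in
$f$.
\item[(G3)] With $T^\pm=dd^cG^\pm$, the probability measure $\mu$ equals
$dd^cG^+\wedge T^-$.
\end{itemize}
The support $J^-$ of $T^-$ is invariant, and $G^-$ vanishes on it. Hence
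$$E=J^-\cap\set{G^+\leq2}$$
is compact and locally uniformly bounded in $f$. It contains $\supp\mu$
and satisfies $f^{-1}(E)\subset E$. By (G1) and (G3), $\mu$ depends
continuously on $f$ in the weak topology. So, as observed in \cite{bs3},
each $\ell_n$ is continuous on $\hd$.

\subsection{Preparation}
We first reduce the problem to $\hd$. Normal forms in families are
discussed in \cite[\S2.2]{du} and \cite[\S2]{dl}. We need a version
which also applies at parameters where the algebraic degree jumps, as
happens when a fixed H\'enon map is conjugated by $(z,w+\lambda z^2)$.

\begin{lem}\label{lem:normal}
Let $f_k\to f$, where the $f_k$ and $f$ are automorphisms of dynamical
degree $d>1$. Along a subsequence, there are conjugates of the $f_k$
which converge in $\hd$ to a conjugate of $f$.
\end{lem}

\begin{proof}
By Friedland and Milnor \cite[\S2]{fm},
$f_k=\psi^{-1}h_r\cdots h_1\psi$, where $h_j(z,w)=(p_j(z)+c_jw,z)$,
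$\deg p_j\geq2$ and $\prod\deg p_j=d$. All these data depend on $k$, but
we may assume that $r$ does not. Up to an affine map, $\psi$ is the
subword removed when a reduced word for $f_k$ is cyclically reduced.
Degrees multiply along reduced words, so $\deg\psi\leq\deg f_k$.

Write $h_j\cdots h_1\psi=(P_{j+1},P_j)$ for $0\leq j\leq r$, so that
$P_r=P_0\circ f_k$. Let $Q_j$ be $P_j-P_j(0)$ divided by the norm of its
vector of coefficients. After extraction, $Q_j$ converges as
$k\to\infty$ to a nonconstant polynomial $q_j$, and
$dq_r\wedge d(q_0\circ f)=0$.

Suppose that $dq_{j+1}\wedge dq_j=0$ for all $j<r$. Then
$dq_0\wedge d(q_0\circ f)=0$, so $q_0$ and $q_0\circ f$ are
algebraically dependent, and $q_0\circ f$ is locally constant on each
level curve of $q_0$. Now $f$ has a fixed point \cite[Thm 3.1]{fm}, and
the connected component of the level curve through this point is
invariant. This is impossible, because $f$ has no invariant algebraic
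curve \cite[Prop. 4.2]{bs1}.

Thus for some $j$ the automorphisms $\varphi_k=(Q_{j+1},Q_j)$ converge
to a map $\varphi$ with nonzero Jacobian, hence to an automorphism. Up
to an affine change in each coordinate, $\varphi_kf_k\varphi_k^{-1}$ is
a cyclic permutation of $h_r\cdots h_1$, so it lies in $\hd$. Its limit
$\varphi f\varphi^{-1}$ has degree at least $d$, so the coefficient $c$
of \eqref{eq:form} does not vanish in the limit.
\end{proof}

\subsection{Smoothing the Green function}
Fix a smooth convex function $\kappa$ on $\mathbb R$ with $\kappa(t)=1$
for $t\leq1/2$ and $\kappa(t)=t$ for $t\geq3/2$. For $f\in\hd$ and
$N\geq0$, put
$$g=\kappa\circ G^+,\qquad g_N=d^{-N}g\circ f^N=d^{-N}\kappa(d^NG^+),
\qquad \nu_N=dd^cg_N\wedge T^-.$$
By (G1) the function $g_N$ is smooth and psh, and
$0\leq g_N-G^+\leq d^{-N}$. Where $d^NG^+>3/2$ it equals $G^+$ and is
pluriharmonic. So both the positive measure $\nu_N$ and the current
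$(g_N-G^+)T^-$ are supported in the compact set $f^{-N}(E)$. The $dd^c$
of this current is $\nu_N-\mu$. In particular $\nu_N$ has mass 1.

\begin{lem}\label{lem:parts}
Let $u$ be a smooth psh function on $\cd$ with
$u\leq D\log^+\norm{x}+O(1)$. Then
$$\int dd^cu\wedge T^-\leq D\qquad\text{and}\qquad
0\leq\int u\,d\nu_N-\int u\,d\mu\leq Dd^{-N}.$$
\end{lem}

\begin{proof}
Take $D'>D$ and an open ball $U$. If $a$ is a large constant,
$v=\max(u+a,D'G^+)$ equals $u+a$ on $U$. By (G2), $(v-D'G^+)T^-$ has
compact support, so Stokes' theorem gives
$$\int_Udd^cu\wedge T^-\leq\int dd^cv\wedge T^-=
D'\int dd^cG^+\wedge T^-=D'.$$
This proves the first assertion. The second one follows, since
\[\int u\,d(\nu_N-\mu)=\int(g_N-G^+)\,dd^cu\wedge T^-.\qedhere\]
\end{proof}

We call $M\geq2$ a \emph{bound} for $f$ if at every point $x\in E$
$$\norm{x}\leq M,\qquad\norm{Df(x)}\leq M,\qquad dd^cg\leq M\beta.$$
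The form $dd^cg=\kappa''(G^+)\,dG^+\wedge d^cG^+$ is continuous in
$(f,x)$. Indeed it vanishes where $G^+<1/2$, and locally uniform
convergence of pluriharmonic functions implies that of their
derivatives. Therefore \emph{the same bound can be used for all maps
near a given point of $\hd$}. Notice also that
$\int_E\beta\wedge T^-$ is bounded in terms of $M$, by Lemma
\ref{lem:parts} applied to $\log(1+\norm{x}^2)$.

\subsection{The main estimate}

\begin{lem}\label{lem:matrix}
For $A,X,B\in\mathrm{GL}_2(\cc)$ we have
$$\abs{\log\frac{\norm{AXB}\norm{X}}{\norm{AX}\norm{XB}}}\leq
8\,\frac{\norm{A}^2}{\abs{\det A}}\,\frac{\norm{B}^2}{\abs{\det B}}\,
\frac{\abs{\det X}}{\norm{X}^2}.$$
\end{lem}

\begin{proof}
Denote by $s_1\geq s_2$ the singular values of a matrix, and let
$\sigma=s_1/s_2$. The number $\sigma(Y)$ lies between
$\frac12\norm{Y}^2/\abs{\det Y}$ and $\norm{Y}^2/\abs{\det Y}$. So it
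suffices to bound the left hand side by $4\sigma(A)\sigma(B)/\sigma(X)$.

The singular value decomposition gives a rank one matrix $X_0$ with
$\norm{X_0}=s_1(X)$ and $\norm{X-X_0}=s_2(X)$. Writing $X_0$ as a column
times a row, we see that $\norm{AX_0B}\norm{X_0}=\norm{AX_0}\norm{X_0B}$.
The numbers $\norm{AXB}$ and $\norm{AX_0B}$ are both at least
$s_2(A)s_1(X)s_2(B)$, and they differ by at most $s_1(A)s_2(X)s_1(B)$.
Hence their logarithms differ by at most $\sigma(A)\sigma(B)/\sigma(X)$.
The same bound holds when $A$, $B$ or both are replaced by the identity,
and we add the four estimates.
\end{proof}

\begin{prop}\label{prop:key}
Let $f\in\hd$ have bound $M$ and satisfy $\abs{\jac f}\leq3/2$. There
are constants $C>0$ and $\rho<1$, depending only on $M$ and $d$, such
that
$$\abs{\chi^+(f)-\big(\ell_{n+1}(f)-\ell_n(f)\big)}\leq C\rho^n
\qquad\text{for all }n\geq2.$$
\end{prop}

\begin{proof}
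Put $u_n=\log\norm{Df^n}$ and
$$\theta=u_{n+2}-u_{n+1}\circ f-u_{n+1}+u_n\circ f.$$
Since $\mu$ is invariant,
$\int\theta\,d\mu=\ell_{n+2}-2\ell_{n+1}+\ell_n$. Each of the four
functions in $\theta$ is the logarithm of the norm of a nowhere
vanishing polynomial matrix of degree at most $d^{n+2}$. So Lemma
\ref{lem:parts} shows that for $m\geq0$ and $N=n+2+m$,
\begin{equation}\label{eq:replace}
\abs{\int\theta\,d\mu-\int\theta\,d\nu_N}\leq2d^{-m}.
\end{equation}

Let $x\in f^{-N}(E)$. Then $x,f(x),\dots,f^N(x)$ all lie in $E$. Set
$$B=Df(x),\qquad X=Df^n(f(x)),\qquad A=Df(f^{n+1}(x)).$$
By the chain rule and Lemma \ref{lem:matrix},
$$\abs{\theta(x)}\leq8M^4\,\frac{\abs{\jac f}^{n-2}}{\norm{X}^2}.$$
On the other hand, $Df^N(x)$ is a product of $X$ and of $m+2$ matrices
of norm at most $M$. So at the point $x$,
$$dd^cg_N=d^{-N}(f^N)^*dd^cg\leq d^{-N}M\norm{Df^N(x)}^2\beta
\leq d^{-N}M^{2m+5}\norm{X}^2\beta.$$
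When we multiply these two inequalities, $\norm{X}^2$ cancels. As
$\abs{\jac f}^{n-2}d^{-N}\leq(3/4)^n$, we get
$$\abs{\theta}\,dd^cg_N\leq8M^{2m+9}(3/4)^n\beta
\qquad\text{on }f^{-N}(E).$$
Integrating against $T^-$ over $f^{-N}(E)\subset E$ and using
\eqref{eq:replace}, we obtain
$$\abs{\ell_{n+2}-2\ell_{n+1}+\ell_n}\leq2d^{-m}+C(M)\,M^{2m}(3/4)^n.$$

Define $\delta>0$ by $M^{2\delta}=6/5$ and take
$m=\lfloor\delta n\rfloor$. The right hand side is then $O(\rho^n)$, with
$\rho=\max(d^{-\delta},9/10)$. Thus $\ell_{n+1}-\ell_n$ converges, with
error $O(\rho^n)$. Its limit is that of its Ces\`aro means, namely
$\lim\ell_n/n=\chi^+(f)$.
\end{proof}

\subsection{Conclusion}
On the open subset $\set{\abs{\jac f}<3/2}$ of $\hd$, Proposition
\ref{prop:key} exhibits $\chi^+$ as a locally uniform limit of the
continuous functions $\ell_{n+1}-\ell_n$. By \eqref{eq:sum} we have
$\chi^+(f)=\chi^+(f^{-1})+\log\abs{\jac f}$, so $\chi^+$ is continuous
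on $\set{\abs{\jac f}>2/3}$ as well, hence on all of $\hd$.

Now let $(f_\lambda)$ be as in Theorem \ref{thm:main}, and let
$\lambda_k\to\lambda$. The degree is locally bounded, by Baire's theorem
applied to the analytic sets $\set{\deg f_\lambda\leq n}$. The exponents
are conjugacy invariants, so by Lemma \ref{lem:normal} every subsequence
of $\chi^+(f_{\lambda_k})$ has a further subsequence tending to
$\chi^+(f_\lambda)$. Thus $\chi^+$ is continuous on $\Lambda$, and so is
$\chi^-$ by \eqref{eq:sum}. \qed


\section{The closure of the parameter space}\label{sec:extended}

Proposition \ref{prop:key} requires no lower bound on the Jacobian. To
prove Theorem \ref{thm:degen}, it remains to check that $M$ stays
bounded and that $\ell_n$ stays continuous under degeneration.

\subsection{Degenerate maps}\label{subs:degenerate}
The facts in this paragraph are close to those of \cite[\S3.1]{du}. Let
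$f\in\hdb\setminus\hd$. Its Jacobian vanishes by \S\ref{subs:basics}, so
its image is dense in an irreducible algebraic curve $\Gamma$. The map
$f$ lifts to the normalization of $\Gamma$, which is thus a smooth
affine curve dominated by a line, that is, a copy of $\cc$. Hence
$f=\gamma\circ q$, where $q:\cd\to\cc$ is a polynomial and
$\gamma:\cc\to\Gamma$ is the normalization. With $p=q\circ\gamma$ we have
$$f\circ\gamma=\gamma\circ p\qquad\text{and}\qquad
f^n=\gamma\circ p^{n-1}\circ q.$$
Since $\deg f^n=d^n$, the polynomial $p$ has degree $d$. Let $G_p$ be
its Green function and $\mu_p=dd^cG_p$, so that
$\chi^+(f)=\chi(p)=\int\log\abs{p'}\,d\mu_p$.

Define $G^+$, $g$, $g_N$ and $u_n$ by the same formulas as before. Then
$G^+\circ\gamma=eG_p$, where $e=\deg\gamma$. For $n\geq1$ put
$\ell_n(f)=\int u_n\circ\gamma\,d\mu_p$. The chain rule gives
$$\norm{Df^n(\gamma(t))}=\norm{\gamma'(p^n(t))}\,
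\abs{(p^{n-1})'(p(t))}\,\norm{Dq(\gamma(t))}.$$
None of the factors vanishes identically, so their logarithms are
$\mu_p$-integrable. By invariance of $\mu_p$,
\begin{equation}\label{eq:onedim}
\ell_{n+1}(f)-\ell_n(f)=\chi(p).
\end{equation}

Fix a sequence $f_k\in\hd$ tending to $f$. Objects attached to $f_k$
receive an index $k$.

\begin{lem}\label{lem:degen}
The forms $dd^c(\kappa\circ G^+_k)$ converge locally uniformly to
$dd^c(\kappa\circ G^+)$, and the $f_k$ have a common bound $M$. Every
cluster value of $(T_k^-)$ is a multiple of $[\Gamma]$.
\end{lem}

\begin{proof}
Let $V=\set{\abs{z}>\max(\abs{w},R)}$ with $R$ large. By
\eqref{eq:form}, the maps $f_k$ and $f$ send $(z,w)\in V$ to a point
$(z_1,w_1)\in V$ with $\abs{z_1}\geq2\abs{z}$ and
$\log\abs{z_1}=d\log\abs{z}+O(1)$. So on $V$ the Green functions are
pluriharmonic and equal to $\log\abs{z}+O(1)$, and the limit defining
them is uniform, also with respect to $k$.

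Let $x_k\to x$. If the $f$-orbit of $x$ enters $V$, we infer that
$G_k^+(x_k)\to G^+(x)$. Otherwise this orbit is bounded. Indeed
$\Gamma=f(\set{w=0})$, so $\Gamma\setminus V$ is compact by
\eqref{eq:form}. In this case the inequality
$G_k^+\leq d^{-n}(\log^+\norm{f_k^n}+C)$, valid for all $n$, shows that
$G_k^+(x_k)\to0=G^+(x)$. Thus $G_k^+\to G^+$ locally uniformly, and the
first assertion follows by pluriharmonicity, as before.

Choose an open ball $U$ such that $W=U\cup V$ contains $\Gamma$ and the
line $\set{w=0}$. For large $k$ we have $f_k(W)\subset W$. Since
$T_k^-=\lim_nd^{-n}(f_k^n)_*[w=0]$ (see \cite{bs1}), it follows that
$J_k^-\subset\overline W$. Hence the sets $E_k$ are uniformly bounded,
and there is a common bound $M$.

Finally, let $x_k\in J_k^-$ converge to $x$. The points $f_k^{-1}(x_k)$
lie in $\overline W$, so they are bounded, and therefore
$x\in f(\cd)=\Gamma$. A cluster value of $(T_k^-)$ is thus a positive
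closed $(1,1)$ current supported on the irreducible curve $\Gamma$,
hence a multiple of $[\Gamma]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:degen}}
As $\hd$ is dense in $\hdb$ and $\chi^+$ is continuous on $\hd$, it is
enough to show that $\chi^+(f_k)\to\chi(p)$ for a sequence $f_k\to f$ as
above. The currents $T_k^-$ have locally bounded mass by Lemma
\ref{lem:parts}, so we may assume that $T_k^-\to b[\Gamma]$ with
$b\geq0$.

Fix $N\geq n\geq1$. We have $dd^cg_{N,k}=O(\norm{Df_k^n}^2)$ on compact
sets, uniformly in $k$. This absorbs the logarithmic singularity of
$u_n$: the forms $u_{n,k}\,dd^cg_{N,k}$ converge locally uniformly to
the continuous form $u_n\,dd^cg_N$ (extended by 0 where $Df^n=0$). The
measures $\nu_{N,k}$ are supported in a fixed compact set, so
\begin{equation}\label{eq:limit}
\int u_{n,k}\,d\nu_{N,k}\longrightarrow
b\int_\cc u_n\circ\gamma\;dd^c(g_N\circ\gamma).
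\end{equation}
The function $g_N\circ\gamma-eG_p$ has compact support and is bounded by
$d^{-N}$. The same limit with 1 in place of $u_n$ thus gives $be=1$.
Since $dd^c(u_n\circ\gamma)$ has mass at most $ed^n$, an integration by
parts shows that the right hand side of \eqref{eq:limit} is within
$d^{n-N}$ of $\ell_n(f)$. By Lemma \ref{lem:parts}, the left hand side
is within $d^{n-N}$ of $\ell_n(f_k)$. As $N$ is arbitrary,
$\ell_n(f_k)\to\ell_n(f)$.

Proposition \ref{prop:key}, Lemma \ref{lem:degen} and \eqref{eq:onedim}
now yield $\limsup_k\abs{\chi^+(f_k)-\chi(p)}\leq C\rho^n$ for every
$n\geq2$, and we let $n\to\infty$. \qed


\appendix
\section{H\"older continuity}

The exponential rate in Proposition \ref{prop:key} provides a modulus of
continuity, which we have not seen stated in the literature.

\begin{thm}
If $(f_\lambda)$ is a holomorphic family contained in $\hd$, then
$\lambda\mapsto\chi^\pm(f_\lambda)$ is locally H\"older continuous.
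\end{thm}

\begin{proof}
We work over a small closed ball of parameters. Passing to inverses if
necessary, we assume that $\abs{\jac f_\lambda}\leq3/2$ there. Fix a ball
$U\subset\cd$ containing the 1-neighborhoods of all the sets $E$. Let
$f_1$ and $f_2$ be members of the family whose parameters are at a small
distance $\eta$. All constants below are independent of $f_1$, $f_2$ and
$n$.

We first recall why $\abs{G_1^\pm-G_2^\pm}\leq C\eta^\alpha$ on $U$ for
some $0<\alpha<1$. Given $x\in U$ and $n$, let $j$ be the first time
such that $G_1^+(f_1^j(x))\geq1$ or $j=n$. By (G2) the orbit stays in a
fixed compact set up to time $j$. So there is $A>1$ such that
$\|f_1^j(x)-f_2^j(x)\|\leq A^n\eta$ as long as $A^n\eta\leq1$. Take the
largest $n$ with $A^n\eta\leq d^{-n}$. If $G_1^+(f_1^j(x))\geq1$, then
$G_1^+(x)-G_2^+(x)=O(d^{-n})$, because $G^+$ is pluriharmonic in
$(\lambda,x)$, hence locally Lipschitz, where it is positive. Otherwise
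$j=n$, and both $G_1^+(x)$ and $G_2^+(x)$ are $O(d^{-n})$. This proves
the claim for $G^+$, and $G^-$ is symmetric. Since
$$\mu_1-\mu_2=dd^c\big((G_1^+-G_2^+)T_1^-+(G_1^--G_2^-)T_2^+\big),$$
we get $\abs{\int\phi\,d(\mu_1-\mu_2)}\leq C\eta^\alpha\norm{\phi}_{C^2}$
for test functions $\phi$ supported in $U$.

Now enlarge $A$ and let $n$ be any integer with $\eta\leq A^{-n}$. Let
$x$ be within $A^{-n}$ of $\supp\mu_1\cup\supp\mu_2$, and let $\lambda$
lie on the segment joining the two parameters. The first $n$ iterates of
$x$ under $f_\lambda$ then stay in a fixed compact set. As
$\norm{Df_\lambda^n}^2\geq\abs{\jac f_\lambda}^n$, the function $u_n$ and
its derivatives of order at most 2 in $(\lambda,x)$ are bounded by
$A_1^n$ at such points, for some constant $A_1$. Write
$$\ell_n(f_1)-\ell_n(f_2)=\int u_{n,1}\,d(\mu_1-\mu_2)+
\int(u_{n,1}-u_{n,2})\,d\mu_2.$$
Inserting a cutoff at scale $A^{-n}$ in the first integral, we obtain
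$\abs{\ell_n(f_1)-\ell_n(f_2)}\leq A_2^n\eta^\alpha$ for some constant
$A_2>1$. By Proposition \ref{prop:key}, if $\eta\leq A^{-n-1}$ and
$n\geq2$, then
$$\abs{\chi^+(f_1)-\chi^+(f_2)}\leq2C\rho^n+2A_2^{n+1}\eta^\alpha.$$
It remains to choose $n=\lfloor\varepsilon\log(1/\eta)\rfloor$ with
$\varepsilon>0$ small, and to use \eqref{eq:sum} for $\chi^-$.
\end{proof}


\end{document}
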